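# Twisted K theory invariants in three dimensional gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the K theory of the space of $SU(n)$ connections modulo based gauge transformations, twisted by the Faddeev–Mickelsson anomaly. For connections on the 3-sphere we find the exact exponent of these groups, for every $n\ge3$ and every level $k\neq0$, and we determine the values taken on them by Mickelsson's mod $k$ invariant. This decides at which levels topologically nontrivial covariant families of Fredholm operators exist. For $SU(3)$ they exist exactly when $k$ is divisible by $8$ or by the square of an odd prime. On an arbitrary closed oriented manifold of dimension $2m+1\geq3$, with $n\ge m+2$, the groups vanish unless $k$ is divisible by the $(m+1)$-st power of a prime.

## 0. Introduction

In [M1] Mickelsson attached an integer mod $k$ to a twisted $K^1$ class on a 3-manifold. He used it to tell apart the Fredholm families $Q_A$ of the supersymmetric Wess–Zumino–Witten model for $SU(2)$. There $A$ is a connection on a circle, $SU(2)$ is the space of connections modulo based gauge transformations, and the twist is the anomaly of the loop group. The case of the circle is now well understood. The equivariant groups are Verlinde rings [FHT]. The nonequivariant groups of $SU(n)$ are sums of cyclic groups of order $k/\gcd(k,\operatorname{lcm}(1,\dots,n-1))$, see [MMS], [Br], [D].

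In three space dimensions, chiral fermions again define a gerbe on the space $\mathcal B$ of connections modulo based gauge transformations [CMM]. Homotopy classes of covariant families of self-adjoint Fredholm operators form the twisted group $K^1(\mathcal B,k)$, where the level $k$ is the anomaly coefficient. Mickelsson asked whether the construction of the $Q_A$ extends to this setting [M2], [M3]. The construction in [M3] yields covariant sesquilinear forms, but not operators. This leaves open whether there are any nonzero classes to represent. The untwisted K theory of the relevant iterated loop spaces has been studied in [Y], [L], [Bo], but we know of no earlier computation in the twisted case.

In this paper we answer the question for the 3-sphere. Put $H_j=1+\frac12+\dots+\frac1j$, and let $d_n$ be the least common denominator of the numbers $H_{i-1}/i$ with $2\le i\le n-1$. Let $v_p$ be the $p$-adic valuation and set

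$$c=\prod_{p\,:\;v_p(k)\,\ge\, v_p(d_n)+2}p^{\,v_p(k)-\lfloor\log_p(n-2)\rfloor}.\tag{0.1}$$

The main result, Theorem 3, says that for $G=SU(n)$ the group $K^*(\mathcal B,k)$ has exponent exactly $c$. Moreover Mickelsson's invariant, evaluated on a 3-sphere in $\mathcal B$, takes exactly $c$ values. So nonzero classes exist if and only if $c>1$, and in that case his invariant detects some of them.

The same $c$ annihilates the groups for every closed oriented 3-manifold. In particular a single Weyl fermion, or any squarefree level, admits no nontrivial family. Theorem 2 treats all odd dimensions. For spheres it is sharp at the primes $p\ge n$.

The proofs use two theorems of stable homotopy theory. Rezk's logarithm [R] produces twists with nonzero K theory. The Hopkins–Mahowald theorem [MNN] gives vanishing, through a nilpotence argument (Lemmas 6 and 7) adapted from Devinatz, Hopkins and Smith [DHS]. The use of a power operation to lower a $p$-adic valuation, in Lemma 2, follows [MNN]. The use of the bar spectral sequence, in Lemma 4, is due to Hopkins and Douglas [D].

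We recall the homotopy theoretic description of twisted K theory [ABG], which agrees with the definition by Fredholm operators. Let $K$ be the complex K theory spectrum. A *twist* on a space $Z$ is a map $\tau:Z\to BSL_1K$. Classes in $H^3(Z,\mathbb Z)$ give twists through an infinite loop map $K(\mathbb Z,3)\to BSL_1K$. A twist is a local system of $K$-modules with fibre $K$. Its homotopy colimit is the Thom spectrum $T(Z,\tau)$, and

$$K_*(Z,\tau)=\pi_*T(Z,\tau),\qquad K^*(Z,\tau)=\pi_{-*}\operatorname{Hom}_K(T(Z,\tau),K).$$

The construction is natural in $Z$, and it takes products of spaces to tensor products over $K$. For connected $Z$, the inclusion of a point gives the *point class* in $K_0(Z,\tau)$. If $\tau$ is a $j$-fold loop map, then $T(Z,\tau)$ is an $E_j$-algebra over $K$ whose unit is the point class [AB]. All this also holds for the $p$-completion $K_p$. If $K_*(Z,\tau)$ is torsion, the universal coefficient theorem gives a natural isomorphism

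$$K^1(Z,\tau)=\operatorname{Hom}(K_0(Z,\tau),\mathbb Q/\mathbb Z).\tag{0.2}$$

## 1. An invariant for twisted K theory classes over gauge orbit spaces

Let $M$ be a closed connected oriented manifold of dimension $2m+1$, and let $G=SU(n)$. We always assume $m\ge1$ and $n\ge m+2$. Let $\mathcal B_M$ be the space of connections on the trivial $G$-bundle, modulo based gauge transformations. It has the homotopy type of the component of the constant map in $\operatorname{Map}_*(M,BG)$. For the sphere this is

$$X=\Omega^{2m}SU(n).$$

The map $X\to\Omega^{2m}SU\simeq U$ is $(2n-2m)$-connected, and $2n-2m\ge4$. Hence

$$\pi_1X=\mathbb Z,\qquad\pi_2X=0,\qquad\pi_3X=\mathbb Z,\qquad H^3(X,\mathbb Z)=\mathbb Z,$$

and $H^3$ is detected on $\pi_3$. We write $k$ for the twist which takes the value $k\ne0$ on the generator of $\pi_3X$.

Since $X$ is a loop space, $X\simeq S^1\times\tilde X$, where $\tilde X$ is the universal cover. The twist is pulled back from $\tilde X$. The point class therefore has the same order in $K_0(X,k)$ and in $K_0(\tilde X,k)$. From now on $c$ denotes this order; Theorem 3 will identify it with (0.1) when $m=1$.

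**Lemma 1.** *The number $c$ divides $\binom ki$ for $1\le i\le n-m-1$. In particular $c$ divides $k$.*

*Proof.* Put $r=n-m-1$. The standard map $\Sigma\mathbb CP^r\to U$ is an isomorphism on $H^3$. It lifts to $X$ because $2r+1<2n-2m$. On the suspension, the twist is given by the clutching line bundle $L^{\pm k}$, where $L$ is the Hopf bundle. Put $x=L-1$. By the Mayer–Vietoris sequence, each coefficient of $L^k-1=\sum_{i\geq1}\binom ki x^i$ annihilates the point class. ∎

Pinching a ball in $M$ gives a map $M\to S^{2m+1}\vee M$, and hence an action

$$\mu:\tilde X\times\mathcal B_M\to\mathcal B_M.$$

Applying the generator of $\pi_3\tilde X$ to the base point gives the *basic sphere* $S^3\to\mathcal B_M$. The *level* of a gerbe $\tau\in H^3(\mathcal B_M,\mathbb Z)$ is its integral over this sphere.

Mickelsson's invariant is an isomorphism $K^1(S^3,k)\to\mathbb Z/k$, see [M1], [G]. For $\tau$ of level $k$, restriction to the basic sphere therefore gives a homomorphism

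$$I:K^1(\mathcal B_M,\tau)\to\mathbb Z/k.$$

**Theorem 1.** *Let $\tau\in H^3(\mathcal B_M,\mathbb Z)$ have level $k\ne0$. Then $c$ annihilates $K_*(\mathcal B_M,\tau)$ and $K^*(\mathcal B_M,\tau)$. The order of the image of $I$ is the order of the point class in $K_0(\mathcal B_M,\tau)$. If $M$ is a sphere, then $K^*(\mathcal B_M,\tau)$ has exponent $c$, and the image of $I$ consists of the multiples of $k/c$.*

*Proof.* Since $\tilde X$ is 2-connected, $H^3(\tilde X\times\mathcal B_M)=H^3(\tilde X)\oplus H^3(\mathcal B_M)$. So $\mu^*\tau=k+\tau$, and $\mu$ induces a map

$$T(\tilde X,k)\otimes_KT(\mathcal B_M,\tau)\to T(\mathcal B_M,\tau).$$

Its restriction along the point class of $\tilde X$ is an equivalence. Thus $c$ times the identity of $T(\mathcal B_M,\tau)$ is null, which proves the first claim.

The group $K_0(S^3,k)=\mathbb Z/k$ is generated by the point class. By (0.2), $I$ is dual to the map $K_0(S^3,k)\to K_0(\mathcal B_M,\tau)$. A homomorphism from a finite cyclic group and its dual have images of the same order. This gives the second claim, and the third follows. ∎

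**Remark 1.** Suppose that $M$ has the $p$-local homology of a sphere. Then $X\to\mathcal B_M$ is a $p$-local equivalence, so the $p$-primary part of the twisted K theory is the same as for the sphere.

## 2. Calculations in arbitrary odd dimension

Fix a prime $p$ and write $v=v_p$. From here on, Thom spectra are formed over $K_p$. For the torsion groups of Theorem 1 this selects the $p$-primary part.

We start with a necessary condition for the groups to be nonzero.

**Lemma 2.** *Let $B$ be an $E_{2m+1}$-algebra over $K_p$ whose unit has order $p^j$ with $j\ge1$. Then $j\ge m+1$.*

*Proof.* Let $C$ be the space of unordered $p$-element subsets of $\mathbb R^{2m+1}$. The $E_{2m+1}$ structure gives a power operation $P:\pi_0B\to B^0(C)$. It satisfies $P(0)=0$, and it is compatible with the unit map $K_p\to B$.

By Cohen's calculation [CLM], the map $H^*(B\Sigma_p,\mathbb Z_p)\to H^*(C,\mathbb Z_p)$ is onto. The reduced cohomology of $C$ is $\mathbb Z/p$ in the degrees $2i(p-1)$ for $1\le i\le m$, and zero otherwise. (For $p=2$ we have $C\simeq\mathbb RP^{2m}$.) The Atiyah–Hirzebruch spectral sequence then shows that $K_p^1(C)=0$, and that $\tilde K_p^0(C)$ is a quotient of $\tilde K_p^0(B\Sigma_p)$ of order $p^m$.

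Now $\tilde K^0_p(B\Sigma_p)=\mathbb Z_p\cdot(\rho-p)$, where $\rho$ is the permutation representation. So the reduced cochain module of $C$ is $K_p/p^m$, generated by $\rho-p$. In particular $\pi_0B/p^m$ injects into $\tilde B^0(C)$ by multiplication with $\rho-p$.

For a positive integer $a$, the class $P(a)\in K_p^0(C)$ comes from the representation $(\mathbb C^a)^{\otimes p}$. Restriction to the cyclic subgroup of order $p$ is injective on $K_p^0(B\Sigma_p)$, and it shows that

$$P(a)=a^p+\frac{a^p-a}{p}\,(\rho-p).$$

Take $a=p^j$, which is zero in $\pi_0B$. We get $p^{j-1}\in p^m\pi_0B$. If $j\le m$, the right side is zero, contrary to the definition of $j$. ∎

To find nonzero classes, we extend the twist from $\Omega^{2m}SU(n)$ to $\Omega^{2m}SU$, where the K theory can be computed. The extension will not be a gerbe, so we need more general twists. For a pointed space $Y$ put

$$\mathcal T_m(Y)=[Y,B^{2m+1}SL_1K_p].$$

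This is a cohomology group of the spectrum $sl_1K_p$, whose nonzero homotopy groups are $\pi_{2i}=\mathbb Z_p$ for $i\ge1$. An element of $\mathcal T_m(Y)$ gives a twist on $\Omega^{2m}Y$ which is a $2m$-fold loop map. We denote it by the same letter. Classes in $H^{2m+3}(Y,\mathbb Z_p)$ give elements of $\mathcal T_m(Y)$, and these loop to gerbes.

There is the Chern–Dold character

$$\chi:\mathcal T_m(Y)\to\prod_{i\ge1}H^{2m+1+2i}(Y,\mathbb Q_p).$$

For a finite complex $Y$, its kernel is the torsion subgroup. If moreover the homology of $Y$ is torsion-free, the Atiyah–Hirzebruch spectral sequence collapses. Then $\chi$ is injective, and the lowest nonzero component of $\chi(\tau)$ is integral.

On $[Y,SL_1K_p]$ the corresponding character is $\log\circ\operatorname{ch}$. Indeed both are natural homomorphisms to rational cohomology, and they agree on spheres.

Let $y_j\in H^{2j+1}(SU,\mathbb Q)$ be the components of the Chern character of the inclusion $SU\to U$. We use two variables $x$ and $t$, related by $1+x=e^t$. To a power series $F=\sum_{j\ge1}F_jt^j/j!$ we attach the class

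$$[F]=\sum_jF_jy_j.$$

We need three standard facts.

(a) The class $j!\,y_j$ is an integral exterior generator. On $SU(n)$ we have $y_j=0$ for $j\ge n$. The class $(n-1)!\,y_{n-1}=[x^{n-1}]$ on $SU(n)$ is pulled back from a generator of $H^{2n-1}(S^{2n-1},\mathbb Z)$.

(b) The class $y_{m+1}$ takes the value $1$ on a generator of $\pi_{2m+3}SU$. So if $k/(m+1)!\in\mathbb Z_p$, then $\kappa=ky_{m+1}$ is an integral class, and it loops to the twist $k$ on $X$.

(c) If $F\in x\mathbb Z_p[x]$, then $[F]$ is the Chern character of an element of $K^1_p(SU)$. Indeed, by Newton's formula the suspension of the operation $\lambda^a$ has Chern character $\pm[(1+x)^a-1]$.

**Lemma 3.** *For each $F\in p^{m+1}x^{m+1}\mathbb Z_p[x]$ there is an element $\epsilon_F\in\mathcal T_m(SU)$ with $\chi(\epsilon_F)=[F]$.*

*Proof.* Rezk [R] constructs a map of spectra $gl_1K_p\to K_p$ which is given on cohomology classes by $u\mapsto\frac1p\log(u^p/\psi^pu)$. On $\pi_{2i}$, for $i\geq1$, it is multiplication by $1-p^{i-1}$. It therefore induces an equivalence

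$$\tau_{\ge4}\,sl_1K_p\simeq\tau_{\ge4}K_p.\tag{2.1}$$

Put $h(x)=F(x)-p^{-m-1}F((1+x)^p-1)$. This lies in $x\mathbb Z_p[x]$, and $h_j=(1-p^{\,j-m-1})F_j$. So $h_j=0$ for $j\le m+1$.

By (c), $[h]$ is the character of a K class. The homology of $SU$ is torsion-free and $[h]$ vanishes below degree $2m+5$, so this class lifts to $\Sigma^{2m+1}\tau_{\ge4}K_p$. Applying the inverse of (2.1) gives an element of $\mathcal T_m(SU)$ with character $\sum_{j\ge m+2}F_jy_j$. Finally add the class $F_{m+1}y_{m+1}$, which is integral by (a). ∎

Let $D=d/dt=(1+x)\,d/dx$. For a nonzero power series $f$ in $x$, let $\nu(f)$ be the least valuation of its coefficients.

**Lemma 4.** *Let $F\ne0$ be as in Lemma 3, and let $\epsilon\in\mathcal T_m(SU)$ have character $[F]$. Then the point class in $K_0(\Omega^{2m}SU,\epsilon)$ has order $p^{\nu(D^mF)}$.*

*Proof.* We have $\Omega^{2m}SU\simeq U$, $\Omega U\simeq\mathbb Z\times BU$ and

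$$\pi_0K_p[\Omega U]=\mathbb Z_p[b_0^{\pm1},b_1,b_2,\dots].$$

Here $b_i$ is dual to $x^i$ on $\mathbb CP^\infty\subset\{1\}\times BU$. The map $\Omega\epsilon:\Omega U\to SL_1K_p$ restricts on $\mathbb CP^\infty$ to a unit $u=1+\sum_{i\ge1}u_ix^i$. It defines the ring homomorphism $b_0\mapsto1$, $b_i\mapsto u_i$.

The inclusion of $\mathbb CP^\infty$ is adjoint to the map $S^{2m+1}\wedge\mathbb CP^\infty_+\to SU$ which represents the product of the Bott class and $L$. This map pulls $y_j$ back to the suspension of $t^{j-m}/(j-m)!$. Hence $\log\operatorname{ch}u=D^mF$, that is,

$$u=\exp(D^mF).$$

Put $\nu=\nu(D^mF)$. Then $\nu\ge m+1\ge2$, so $u-1$ is $D^mF$ times a unit of $\mathbb Z_p[[x]]$. Thus the $u_i$ generate the ideal $p^\nu\mathbb Z_p$.

We have $T(U,\epsilon)=K_p\otimes_{K_p[\Omega U]}K_p$, with the trivial action on one side and the action $\Omega\epsilon$ on the other. The $E^2$ term of the bar spectral sequence is the Koszul homology of the sequence $0,u_1,u_2,\dots$ in $\mathbb Z_p$. A linear change of generators replaces this sequence by $p^\nu,0,0,\dots$. So $E^2$ is an exterior algebra over $\mathbb Z/p^\nu$ on classes of filtration one.

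The spectral sequence is multiplicative, because $\Omega\epsilon$ is at least a triple loop map (compare [D]). Differentials $d^r$ with $r\geq2$ vanish on filtrations zero and one, so it collapses. The unit therefore has order $p^\nu$. ∎

Let $w_n(x)$ be the polynomial obtained from

$$\frac{k}{(m+1)!}\,\log^{m+1}(1+x)$$

by deleting the terms of degree $\ge n$. By (a), $[w_n]=ky_{m+1}$ on $SU(n)$.

If $M$ is a spin manifold, let $\tau_1$ be the gerbe of a Weyl fermion in the defining representation. Let $E\to M\times\mathcal B_M$ be the universal bundle. By [CMM], the rational class of $\tau_1$ is, up to sign, the degree three part of $\int_M\hat A(M)\operatorname{ch}E$. It has level $\pm1$.

**Theorem 2.**

(i) *If $p$ divides $c$, then $p^{m+1}$ divides $c$. Hence $K^*(\mathcal B_M,\tau)=0$ for every $M$ and every $\tau$ whose level is not divisible by the $(m+1)$-st power of a prime.*

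(ii) *If $w_n\in p^{m+1}\mathbb Z_p[x]$, then $v(c)\ge\nu(D^mw_n)\ge m+1$.*

(iii) *Let $p\ge n$. Then $v(c)=v(k)$ if $v(k)\ge m+1$, and $v(c)=0$ otherwise.*

(iv) *Let $M$ be spin. There is an integer $N=N(M,n)$ such that $I$ is nonzero on $K^1(\mathcal B_M,k\tau_1)$ whenever $k\neq0$ is divisible by the $N$-th power of a prime.*

*Proof.* (i) The space $\tilde X$ is the $(2m+1)$-fold loop space of the $(2m+3)$-connected cover of $BSU(n)$. The twist is looped from a class of degree $2m+4$ on this cover. So $T(\tilde X,k)$ is an $E_{2m+1}$-algebra, and Lemma 2 applies. The second sentence follows from Lemma 1 and Theorem 1.

(ii) The leading coefficient $k/(m+1)!$ of $w_n$ lies in $\mathbb Z_p$, so $\kappa$ is defined. On $SU(n)$ the elements $\kappa$ and $\epsilon_{w_n}$ have the same character, so they are equal. This gives a map

$$T(X,k)\to T(\Omega^{2m}SU,\epsilon_{w_n})$$

which preserves the point class. Now use Lemma 4.

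(iii) For $p\ge n$ the polynomial $w_n/k$ has coefficients in $\mathbb Z_p$. If $v(k)\ge m+1$, then (ii) gives $v(c)\ge v(k)$. The rest follows from (i) and $c\mid k$.

(iv) The manifold $M$ is covered by $2m+2$ open sets, each contractible in $M$. The bundle $E$ is trivial on $\{*\}\times\mathcal B_M$, and hence on the product of each of these sets with $\mathcal B_M$. So $E$ is pulled back from a finite stage $B'$ of Milnor's construction of $BG$, and $B'$ is a finite complex.

For large $l$ there is a map $S^{2l}\to\Sigma^{2l-2m-1}M_+$ of nonzero degree on top homology. Combining these two facts gives a map

$$f:\Sigma^{2l}(\mathcal B_M)_+\to Z=\Sigma^{2l-2m-1}(M\times B')_+$$

and a class $\zeta\in H^{2l+3}(Z,\mathbb Q)$ whose pullback is the suspension of $\tau_1$, rationally.

The complex $Z$ is finite and simply connected, and $H^3(\mathcal B_M,\mathbb Z)$ is finitely generated. We can therefore choose an integer $q>0$ with the following properties:

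- $q\zeta=\operatorname{ch}g$ for some map $g:Z\to SU$;
- $q\zeta$ comes from an integral class $\zeta'$, and $f^*\zeta'$ is the suspension of $q\tau_1$.

Let $e>0$ annihilate the torsion in the finitely generated group $[Z,B^{2l+1}SL_1K]$. None of these choices depends on $p$ or $k$.

Put $b=k/(e\,q\,(l+1)!)$, and suppose that $v(b)\ge l+1$. Apply Lemma 3 to $F=bx^{l+1}$, with $l$ in place of $m$. Since $g^*y_j=0$ for $j\ne l+1$, the elements $g^*\epsilon_F$ and $b\,(l+1)!\,\zeta'$ have the same character. They become equal after multiplication by $e$.

So the twist $k\tau_1$ is pulled back from the twist $e\,\epsilon_F$ along the map $\mathcal B_M\to\Omega^{2l}SU$ adjoint to $gf$. By Lemma 4 the point class of $\mathcal B_M$ is nonzero, and by Theorem 1 so is $I$. We may take $N=l+1+\max_pv_p(e\,q\,(l+1)!)$. ∎

## 3. Calculations in dimension three

Now let $m=1$. We shall show that the sufficient condition in Theorem 2(ii) is also necessary, at every prime. The idea is to push the twist down to the top sphere $S^{2n-1}=SU(n)/SU(n-1)$. For this we must know that the lower spheres can be divided out without killing a nonzero ring.

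**Lemma 5.** *Let $B$ be an $E_2$-algebra over $K_p$. Every homogeneous element $y\in\pi_*B$ with $py=0$ is nilpotent. In particular $B=0$ if $p=0$ in $\pi_0B$.*

*Proof.* The Hopkins–Mahowald theorem states that the free $E_2$-ring with $p=0$ is $H\mathbb F_p$, see [MNN]. So the $E_2$-ring $B[y^{-1}]$ receives ring maps from both $H\mathbb F_p$ and $K$. Its unit then factors through $K\otimes H\mathbb F_p=0$. ∎

Let $J=JS^{2s}\simeq\Omega S^{2s+1}$ be the James construction, with $s\ge1$. Let $J_a$ be its $2sa$-skeleton. A local system $\mathcal V$ of $K_p$-modules on $J$ is the same as a module $V$, its fibre, over the $E_2$-algebra

$$A=K_p[\Omega^2S^{2s+1}].$$

Write $\mathcal V(J_a)$ for the homotopy colimit of $\mathcal V$ over $J_a$. Thus $\mathcal V(J_0)=V$, and the cofibre of $\mathcal V(J_{a-1})\to\mathcal V(J_a)$ is $\Sigma^{2sa}V$.

**Lemma 6.** *Each of the following conditions implies $V=0$.*

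(a) *The map $V\to\mathcal V(J_1)$ is zero on homotopy groups.*

(b) *$\mathcal V(J_{p-1})=0$.*

*Proof.* (a) The module $\mathcal V(J_1)$ is the cofibre of multiplication by the bottom class $\xi\in\pi_{2s-1}A$. The hypothesis says that $\xi$ acts surjectively on $\pi_*V$. Since $\xi$ has odd degree, $2\xi^2=0$. So $\xi$ is nilpotent, trivially for odd $p$ and by Lemma 5 for $p=2$. Hence $V=0$.

(b) For $p=2$ this follows from (a), so let $p$ be odd. Since $\Sigma J$ is a wedge of spheres, there is a stable retraction $J\to S^{2s}$. Take a cellular approximation to the diagonal of $J$, and apply this retraction to the second factor. This gives a cap product

$$\mathcal V(J_{p-1})/V\to\Sigma^{2s}\mathcal V(J_{p-2})\tag{3.1}$$

which respects the skeletal filtrations.

The whole construction is obtained by tensoring $V$ with the same construction for the universal local system, whose fibre is $\mathbb S_{(p)}[\Omega J]$. On the cell of dimension $2si$, the map (3.1) is therefore multiplication by an element of $\pi_0\mathbb S_{(p)}[\Omega J]=\mathbb Z_{(p)}$. This element can be computed in ordinary homology. There $H_*(J)$ is polynomial on a primitive generator, so the element is $i$. As $1\le i\le p-1$, the map (3.1) is an equivalence.

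We now have two connecting maps. The first comes from the top cell of $J_{p-1}$, and the second from the bottom cell and (3.1):

$$\Sigma^{2sp-2}V\to\Sigma^{2s-1}\mathcal V(J_{p-2})\to V.$$

If $\mathcal V(J_{p-1})=0$, both are equivalences. By universality, their composite is multiplication by an element

$$y\in\pi_{2sp-2}\,\mathbb S_{(p)}[\Omega^2S^{2s+1}].$$

In degrees $\le2sp-2$, the $p$-local homology of $\Omega^2S^{2s+1}$ consists of the homology of $S^{2s-1}$ and one copy of $\mathbb Z/p$ in degree $2sp-2$, see [CLM]. By the Hurewicz theorem, $py$ comes from $\pi_{2sp-2}\,\mathbb S_{(p)}[S^{2s-1}]$. This group is finite, so it maps to zero in the torsion-free group $\pi_*K_p[S^{2s-1}]$.

Thus the image of $y$ in $\pi_*A$ is killed by $p$. By Lemma 5 it is nilpotent. It acts invertibly on $V$, so $V=0$. ∎

**Lemma 7.** *Let $S^{2r+1}\to Y\to Y'$ be a fibration of 2-connected spaces, with $r\ge1$, and let $\tau\in\mathcal T_1(Y')$. If $T(\Omega^2Y',\tau)=0$, then $T(\Omega^2Y,\tau)=0$.*

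*Proof.* Put $J=JS^{2r}$. There is a fibration

$$\Omega^2Y\to\Omega^2Y'\xrightarrow{\ \partial\ }J$$

in which $\partial$ is a loop map. Let $\mathcal V$ be the push-forward of the twist along $\partial$, and put

$$V_a=\mathcal V(J_a)=T(\partial^{-1}J_a,\tau).$$

Then $V_0=T(\Omega^2Y,\tau)$, and $\operatorname{colim}V_a=T(\Omega^2Y',\tau)=0$.

Both $\partial$ and $\tau$ are multiplicative, and $J_a\cdot J_b\subset J_{a+b}$. So there are pairings $V_a\otimes V_b\to V_{a+b}$, and multiplication by the point class of $V_b$ is the natural map $V_a\to V_{a+b}$. The point class vanishes in the colimit, and hence in $V_{p^j}$ for some $j$. It follows that

$$V_{p^j-1}\to V_{2p^j-1}\quad\text{is null.}\tag{3.2}$$

For each $i\ge0$, consider the James–Hopf map $J\to JS^{2rp^i}$. By the theorem of James and Toda, $J_{(a+1)p^i-1}$ maps by a $p$-local homology equivalence to the homotopy preimage of the $a$-th stage of the target; see [DHS]. These spaces are simply connected. The push-forward $\mathcal V_i$ of $\mathcal V$ to $JS^{2rp^i}$ therefore has the value $V_{(a+1)p^i-1}$ on the $a$-th stage, compatibly in $a$.

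Lemma 6(a), applied to $\mathcal V_j$, and (3.2) give $V_{p^j-1}=0$. Lemma 6(b), applied to $\mathcal V_i$, shows that $V_{p^{i+1}-1}=0$ implies $V_{p^i-1}=0$. Descending to $i=0$, we get $V_0=0$. ∎

For $m=1$ the polynomial $w_n$ is

$$w_n=k\sum_{i=2}^{n-1}(-1)^i\,\frac{H_{i-1}}{i}\,x^i.$$

So $w_n\in p^2\mathbb Z_p[x]$ if and only if $v(k)\ge v(d_n)+2$.

**Theorem 3.** *Let $G=SU(n)$ with $n\ge3$, let $k\ne0$, and let $c$ be given by (0.1). For $M=S^3$, the group $K^*(\mathcal B_M,k)$ has exponent $c$, and the values of $I$ are exactly the multiples of $k/c$ in $\mathbb Z/k$. For any closed connected oriented 3-manifold $M$ and any gerbe $\tau$ of level $k$, the group $K^*(\mathcal B_M,\tau)$ is annihilated by $c$.*

*Proof.* By Theorem 1 it suffices to show that the order $c$ of the point class is given by (0.1). We work at one prime $p$.

**First case: $w_n\in p^2\mathbb Z_p[x]$.** Put $e=\lfloor\log_p(n-2)\rfloor$. The coefficients of $dw_n/dx$ are $\pm kH_j$ for $1\le j\le n-2$. They span the same $\mathbb Z_p$-module as the numbers $k/j$ in this range. Since $1+x$ is a unit in $\mathbb Z_p[[x]]$, we get $\nu(Dw_n)=v(k)-e$. Theorem 2(ii) gives

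$$v(c)\ge v(k)-e\ge2.$$

In particular $v(k)>e$, so each factor in the last product of

$$\binom k{p^e}=\frac k{p^e}\prod_{0<i<p^e}\frac{k-i}{i}$$

is a $p$-adic unit. As $p^e\le n-2$, Lemma 1 gives $v(c)\le v(k)-e$. Thus $v(c)=v(k)-e$.

**Second case: $w_n\notin p^2\mathbb Z_p[x]$.** We must show that $p$ does not divide $c$. Suppose that it does. Then $p^2\mid k$ by Theorem 2(i), so $\kappa=ky_2$ is an integral class. For $3\le j\le n$, the ring

$$T_j=T(\Omega^2SU(j),\kappa)$$

is killed by $k$. It is nonzero, because its point class maps to that of $T_n$.

We prove by induction on $j$ that $w_j\in p^2\mathbb Z_p[x]$. For $j=n$ this is a contradiction. The induction starts from $w_2=0$.

Let $j\geq3$, and suppose that $F=w_{j-1}$ lies in $p^2\mathbb Z_p[x]$. Write $w_j=F+ax^{j-1}$ with $a\in\mathbb Q_p$. Consider the element

$$\sigma=\kappa-\epsilon_F\in\mathcal T_1(SU(j)),$$

where we take $\epsilon_F=0$ if $j=3$. Its character is $a[x^{j-1}]$. The lowest component of a character is integral, so $a\in\mathbb Z_p$. Since $\chi$ is injective, $\sigma$ is pulled back from the element $a$ of $\mathcal T_1(S^{2j-1})=\mathbb Z_p$.

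We claim that $T(\Omega^2SU(j),\sigma)\ne0$. For $j=3$ this ring is $T_3$. For $j>3$, the graph of the inclusion $SU(j)\to SU$ gives a map

$$T(\Omega^2SU(j),\sigma)\to T_j\otimes_{K_p}T(\Omega^2SU,-\epsilon_F)$$

which preserves the point class. By Lemma 4 the second factor is, like the first, a nonzero ring killed by a power of $p$. The tensor product of their groups $\pi_0$ is therefore nonzero. It injects into $\pi_0$ of the target, by the Künneth theorem. So the target is a nonzero ring, its unit is nonzero, and the claim follows.

Now apply Lemma 7 successively to the fibrations

$$S^{2i+1}\to SU(j)/SU(i)\to SU(j)/SU(i+1),\qquad i=1,\dots,j-2,$$

with the twists pulled back from $S^{2j-1}$. We conclude that

$$B=T(\Omega^2S^{2j-1},a)\ne0.$$

This is an $E_2$-algebra over $K_p$. The Thom spectrum over the bottom cell $S^{2j-3}$ is the cofibre of multiplication by $a$, so $a=0$ in $\pi_0B$. If $v(a)\le1$, then $p=0$ in $\pi_0B$, and Lemma 5 gives $B=0$. Therefore $p^2\mid a$, and the induction is complete. ∎

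**Example.** We have $d_3=d_4=2$, $d_5=d_6=24$ and $d_7=360$. For $SU(3)$ on the 3-sphere, the positive levels up to $27$ which carry nonzero classes are the following.

| $k$ | 8 | 9 | 16 | 18 | 24 | 25 | 27 |
|---|---|---|---|---|---|---|---|
| $c$ | 8 | 9 | 16 | 9 | 8 | 25 | 27 |

A Weyl fermion in the triplet or the sextet has $k=1$ or $k=7$, so every covariant Fredholm family has trivial class. For the decuplet $k=27$, and $I$ takes all $27$ values. Level $4$ carries no classes, although it passes the test of Theorem 2(i).

**Remark 2.** Our results concern covariance under based gauge transformations. A family which is covariant under the full gauge group has an underlying class in $K^1(\mathcal B_M,\tau)$, so the vanishing statements apply to that class. We have not computed the equivariant groups, and we have not written the nonzero classes in terms of currents. Theorem 3 determines the levels at which such a construction can give a nonzero class on the orbit space for $S^3$. For spheres of dimension at least five and primes $p<n$, we do not know whether the condition in Theorem 2(ii) is necessary.

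## References

[AB] O. Antolín-Camarena and T. Barthel: A simple universal property of Thom ring spectra. J. Topol. **12** (2019).

[ABG] M. Ando, A. Blumberg and D. Gepner: Twists of K-theory and TMF. Proc. Sympos. Pure Math. **81** (2010).

[Bo] A. K. Bousfield: The K-theory localizations and $v_1$-periodic homotopy groups of H-spaces. Topology **38** (1999).

[Br] V. Braun: Twisted K-theory of Lie groups. hep-th/0305178.

[CLM] F. Cohen, T. Lada and J. P. May: *The Homology of Iterated Loop Spaces.* Lecture Notes in Math. **533**, Springer (1976).

[CMM] A. Carey, J. Mickelsson and M. Murray: Index theory, gerbes, and Hamiltonian quantization. Commun. Math. Phys. **183** (1997).

[D] C. Douglas: On the twisted K-homology of simple Lie groups. Topology **45** (2006). math/0402082.

[DHS] E. Devinatz, M. Hopkins and J. Smith: Nilpotence and stable homotopy theory I. Ann. of Math. **128** (1988).

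[FHT] D. Freed, M. Hopkins and C. Teleman: Loop groups and twisted K-theory III. Ann. of Math. **174** (2011).

[G] K. Gomi: Mickelsson's twisted K-theory invariant and its generalizations. arXiv:1303.5159.

[L] L. Langsetmo: The K-theory localization of loops on an odd sphere and applications. Topology **32** (1993).

[M1] J. Mickelsson: Twisted K theory invariants. math/0401130.

[M2] J. Mickelsson: From gauge anomalies to gerbes and gerbal actions. arXiv:0812.1640.

[M3] J. Mickelsson: 3D current algebra and twisted K theory. arXiv:1802.02806.

[MMS] J. Maldacena, G. Moore and N. Seiberg: D-brane instantons and K-theory charges. JHEP **11** (2001) 062.

[MNN] A. Mathew, N. Naumann and J. Noel: On a nilpotence conjecture of J. P. May. J. Topol. **8** (2015).

[R] C. Rezk: The units of a ring spectrum and a logarithmic cohomology operation. J. Amer. Math. Soc. **19** (2006).

[Y] A. Yamaguchi: Morava K-theory of double loop spaces of spheres. Math. Z. **199** (1988).
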